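\documentclass[12pt,a4paper]{amsart}
\calclayout
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{mathtools}
\usepackage{mathrsfs}
\usepackage{hyperref}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{asp}{Assumption}

\begin{document}

\title[Linear fractional bounds for critical superprocesses]
{Linear fractional bounds and limit theorems for a class of critical superprocesses}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the Kolmogorov type and Yaglom type theorems of Ren, Song and Sun for critical superprocesses, under their hypotheses.
We first show that, over one long time step, the cumulant semigroup acting on small multiples of the principal eigenfunction lies between two linear fractional maps.
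Monotonicity then carries these bounds to all times, and both limit theorems follow.
No spine decomposition, higher moment or ratio limit theorem is needed.
\end{abstract}
\maketitle

\section{Introduction}

\subsection{Motivation}

Let $(Z_n)_{n\ge0}$ be a critical Galton--Watson process with offspring variance $\sigma^2\in(0,\infty)$.
Kolmogorov's theorem states that $nP(Z_n>0)\to2/\sigma^2$.
Yaglom's theorem states that the law of $Z_n/n$ given $\{Z_n>0\}$ tends to the exponential law with mean $\sigma^2/2$.
Kesten, Ney and Spitzer \cite{KNS} derived both from a single estimate on the generating function $f_n$ of $Z_n$:
\begin{equation}\label{eq:KNS}
	\frac1n\Big(\frac1{1-f_n(s)}-\frac1{1-s}\Big)
	\xrightarrow[n\to\infty]{}\frac{\sigma^2}2,
	\quad\text{uniformly in } s\in[0,1).
\end{equation}
The two theorems were extended to multitype processes by Joffe and Spitzer \cite{JS}, and to branching Markov processes in \cite[Chapter VI]{AH}.
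For superprocesses they were obtained by Evans and Perkins \cite{EP} in the quadratic case, and by Ren, Song and Zhang \cite{RSZ} for general local branching mechanisms.
Ren, Song and Sun \cite{RSS} weakened the hypotheses of \cite{RSZ} and gave probabilistic proofs.
Non-local branching is treated in \cite{HHKW,HKMPR}, and infinite variance in \cite{CKM}.

For processes with many types, the proofs known to us share the following scheme.
One first shows that the process dies out, unless this is assumed.
One then proves a ratio limit theorem, which says that the solution of the nonlinear evolution equation becomes proportional to the principal eigenfunction.
Finally one integrates against the left eigenfunction and studies the resulting scalar equation.
The ratio limit theorem is proved by analytic estimates in \cite{JS,RSZ}, and with a spine in \cite{Powell,RSS}.
For the Yaglom type result, \cite{RSS} uses in addition a 2-spine decomposition, an integral inequality and a second moment formula, while \cite{HHKW} uses the asymptotics of all moments.

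The purpose of this note is to show that, in the setting of \cite{RSS}, this scheme can be bypassed.
The cumulant semigroup preserves order.
So, instead of following the spatial shape of a solution, we may replace the solution by a multiple of the eigenfunction after every time step of length $T$, rounding up for an upper bound and down for a lower bound.
In a step, the reciprocal of the multiplier increases by about $c_0T$, where $c_0$ plays the role of $\sigma^2/2$.
The error made by rounding is bounded \emph{independently of $T$}.
Taking $T$ large therefore gives the sharp constant, and with it the analog of \eqref{eq:KNS}.

Several ingredients are classical.
The use of reciprocals, and the deduction of both theorems from one uniform estimate, come from \cite{KNS,JS} and appear for superprocesses in \cite{RSZ}.
Comparison with linear fractional maps is an old device for a single type; see Spitzer's comparison lemma in \cite[Section I.9]{AN}, and \cite{Agresti}.
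What we add is the rounding over long steps, which lets that comparison work directly in the presence of a spatial motion.
Our argument is analytic.
It proves the two limit theorems of \cite{RSS}, and says nothing about the spine decompositions of that paper, which have their own interest.

\subsection{Main results}

We use the setting of \cite{RSS}.
Let $E$ be a locally compact separable metric space.
Write $bp\mathscr B_E$ for the bounded non-negative Borel functions on $E$, $\|\cdot\|$ for the supremum norm, $\mu(f):=\int f\,d\mu$ and $\langle f,g\rangle_m:=\int fg\,dm$.
A number is identified with the corresponding constant function.
The spatial motion $\{\xi;(\mathbb P_x)_{x\in E}\}$ is a Hunt process on $E$, possibly killed, with semigroup $(P_t)$.
The branching mechanism is $\psi(x,z)=-\beta(x)z+\psi_0(x,z)$, where
\[
	\psi_0(x,z):=\alpha(x)z^2+\int_{(0,\infty)}(e^{-zy}-1+zy)\,\pi(x,dy),
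	\quad x\in E,\ z\ge0 .
\]
Here $\beta$ and $\alpha\ge0$ are bounded Borel functions, and $\pi$ is a kernel with $\sup_x\int(y\wedge y^2)\pi(x,dy)<\infty$.
Put
\[
	A(x):=2\alpha(x)+\int_{(0,\infty)}y^2\pi(x,dy),
	\qquad
	S_tf(x):=\mathbb P_x\big[e^{\int_0^t\beta(\xi_s)ds}f(\xi_t)\big].
\]

The $(\xi,\psi)$-superprocess $\{X;(\mathbf P_\mu)\}$ takes values in the finite measures on $E$, and is determined by
\begin{equation}\label{eq:Laplace}
	\mathbf P_\mu[e^{-X_t(f)}]=e^{-\mu(V_tf)},\quad f\in bp\mathscr B_E .
\end{equation}
The cumulant operators $V_t$ act on $bp\mathscr B_E$ and satisfy $V_{t+s}=V_tV_s$ and
\begin{equation}\label{eq:V}
	V_tf=S_tf-\int_0^tS_{t-s}\big[\psi_0(\cdot,V_sf)\big]\,ds ;
\end{equation}
see \cite[Theorems 2.21 and 2.23]{Li}.
Also $\mathbf P_\mu[X_t(f)]=\mu(S_tf)$; see \cite[Proposition 2.27]{Li}.

\begin{asp}\label{asp:1}
	For some $\sigma$-finite measure $m$ with full support, each $P_t$, $t>0$, has a bounded, continuous and strictly positive density $p(t,x,y)$ with respect to $m$.
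	Moreover $\int p(t,x,y)m(dx)\le1$, and the functions $x\mapsto\int p(t,x,y)^2m(dy)$ and $y\mapsto\int p(t,x,y)^2m(dx)$ are continuous and $m$-integrable.
\end{asp}

The remaining hypotheses are phrased in terms of the following objects, which exist under Assumption \ref{asp:1} by \cite[Section 1.2]{RSZ}.
The operator $S_t$ has a strictly positive density $q(t,x,y)$ with respect to $m$.
There are a principal eigenvalue $\lambda\in\mathbb R$ and strictly positive continuous functions $\phi,\phi^*$, with $\langle\phi,\phi\rangle_m=\langle\phi,\phi^*\rangle_m=1$, such that
\[
	S_t\phi=e^{\lambda t}\phi,
	\qquad
	\int_E\phi^*(x)q(t,x,y)\,m(dx)=e^{\lambda t}\phi^*(y),\quad y\in E.
\]
The function $\phi$ is bounded, because $(P_1\phi)^2\le P_1(\phi^2)\le\|p(1,\cdot,\cdot)\|$ and $e^\lambda\phi\le e^{\|\beta\|}P_1\phi$.

\begin{asp}\label{asp:2}
	We have $\lambda=0$, and $A\phi$ is bounded.
	For each $t>0$ there is $C_t<\infty$ such that $q(t,x,y)\le C_t\phi(x)\phi^*(y)$ for all $x,y\in E$.
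\end{asp}

The measure $\nu:=\phi^*m$ is then finite (see Lemma \ref{lem:mixing}), so it can serve as an initial state.

\begin{asp}\label{asp:3}
	There is $t_0>0$ with $\mathbf P_\nu(X_{t_0}=\mathbf 0)>0$.
\end{asp}

These are Assumptions $1'$, $2'$ and $3$ of \cite{RSS}, except that we do not need $\mathbf P_{\delta_x}(X_t=\mathbf 0)>0$ for all $x$ and $t>0$.
Set
\[
	c_0:=\tfrac12\langle A\phi,\phi\phi^*\rangle_m .
\]
The next two statements are \cite[Theorems 1.10 and 1.11]{RSS}.

\begin{thm}\label{thm:K}
	Under Assumptions \ref{asp:1}--\ref{asp:3}, we have $c_0\in(0,\infty)$ and, for every finite measure $\mu\ne\mathbf 0$,
\[
	t\,\mathbf P_\mu(X_t\ne\mathbf 0)\xrightarrow[t\to\infty]{}\frac{\mu(\phi)}{c_0}.
\]
\end{thm}

\begin{thm}\label{thm:Y}
	Under Assumptions \ref{asp:1}--\ref{asp:3}, for every finite measure $\mu\ne\mathbf 0$ and every Borel function $f\ge0$ with $f/\phi$ bounded,
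\[
	\big\{t^{-1}X_t(f);\mathbf P_\mu(\cdot\,|X_t\ne\mathbf 0)\big\}
	\xrightarrow[t\to\infty]{law}c_0\langle\phi^*,f\rangle_m\,\mathbf e,
\]
	where $\mathbf e$ has the exponential law with mean $1$.
\end{thm}

To state the analog of \eqref{eq:KNS}, we measure functions in units of $\phi$.
For $g\in bp\mathscr B_E$, define
\[
	U_tg:=\phi^{-1}V_t(\phi g),
	\qquad
	U_t\infty:=\lim_{z\uparrow\infty}U_tz .
\]
By \eqref{eq:Laplace} the limit is increasing, and since $\phi>0$, monotone convergence gives
\begin{equation}\label{eq:extinction}
	\mathbf P_\mu(X_t=\mathbf 0)=e^{-\mu(\phi\,U_t\infty)}.
\end{equation}

\begin{prop}\label{prop:basic}
	Under Assumptions \ref{asp:1}--\ref{asp:3}, with the convention $1/\infty=0$,
\[
	\sup_{z\in(0,\infty]}\ \Big\|\frac1t\Big(\frac1{U_tz}-\frac1z\Big)-c_0\Big\|
	\xrightarrow[t\to\infty]{}0 .
\]
\end{prop}

We prove this proposition in Section \ref{sec:bounds}.
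In Section \ref{sec:limits}, Theorem \ref{thm:K} is obtained from $z=\infty$, and Theorem \ref{thm:Y} from $z$ of order $1/t$.
Assumptions \ref{asp:1}--\ref{asp:3} are in force from now on.

\section{Linear fractional bounds for the cumulant semigroup}\label{sec:bounds}

\subsection{The normalized semigroups}

Let $Q_tg:=\phi^{-1}S_t(\phi g)$ and $\eta:=\phi\phi^*m$.
As $\lambda=0$, $(Q_t)$ is a Markov semigroup with invariant probability measure $\eta$.
Put
\[
	a:=\tfrac12A\phi,\qquad K:=\|a\|,\qquad G(x,z):=\phi(x)^{-1}\psi_0\big(x,\phi(x)z\big),
\]
so that $c_0=\eta(a)\le K<\infty$.
For $r>0$, the ratio $(e^{-r}-1+r)/r^2$ lies in $[0,\frac12]$, and it tends to $\frac12$ as $r\downarrow0$.
By dominated convergence,
\begin{equation}\label{eq:G}
	0\le G(x,z)\le a(x)z^2,
	\qquad
	\lim_{z\downarrow0}z^{-2}G(x,z)=a(x),\quad x\in E.
\end{equation}
Equation \eqref{eq:V} now reads
\begin{equation}\label{eq:U}
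	U_tg=Q_tg-\int_0^tQ_{t-s}\big[G(\cdot,U_sg)\big]\,ds,\quad g\in bp\mathscr B_E .
\end{equation}
It shows first that $0\le U_tg\le Q_tg\le\|g\|$, and then, by \eqref{eq:G}, that
\begin{equation}\label{eq:crude}
	0\le Q_tg-U_tg\le Kt\|g\|^2 .
\end{equation}
Finally, $(U_t)$ is a semigroup, and \eqref{eq:Laplace} and Jensen's inequality give
\begin{equation}\label{eq:order}
	U_tg\le U_th\quad\text{if }g\le h,
	\qquad
	U_t(rg)\le r\,U_tg\quad\text{if }r\ge1 .
\end{equation}

The first lemma concerns only the linear semigroup and is known; see \cite[Theorem 2.7]{KS}.
For completeness we prove it by Doeblin's argument.

\begin{lem}\label{lem:mixing}
	The measure $\nu$ is finite, and there is $\rho\in(0,1)$ such that
\begin{equation}\label{eq:mixing}
	\|Q_tg-\eta(g)\|\le\rho^{\lfloor t/3\rfloor}\|g\|,
	\quad t\ge0,\ g\in bp\mathscr B_E .
\end{equation}
\end{lem}

\begin{proof}
	The density of $Q_1$ with respect to $\eta$ is $k(x,y):=q(1,x,y)/(\phi(x)\phi^*(y))$.
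	It takes values in $(0,C_1]$ and has $\eta$-integral $1$ in each variable.
	Choose $b\in(0,1)$ with $(\eta\otimes\eta)(k<b)\le1/(2C_1^2)$.
	For any $x,y$, the probability measure $k(x,x')k(y',y)\eta(dx')\eta(dy')$ then gives mass at least $\frac12$ to the set $\{k(x',y')\ge b\}$.
	Hence $Q_3$ has a density at least $b/2$, that is, $Q_3g\ge\frac b2\eta(g)$ for all Borel $g\ge0$.

	Taking $g=1/\phi$ shows that $\nu(E)<\infty$.
	The same bound shows that $Q_3$ contracts the oscillation $\sup g-\inf g$ by the factor $\rho:=1-b/2$, and no $Q_s$ increases it.
	Since $\eta(g)=\eta(Q_tg)$ lies between $\inf Q_tg$ and $\sup Q_tg$, \eqref{eq:mixing} follows.
\end{proof}

Assumption \ref{asp:3} enters only through the next lemma.

\begin{lem}\label{lem:entrance}
	There is $M<\infty$ such that $U_{t_0+1}z\le M$ for all $z\in(0,\infty)$.
	Moreover, $c_0>0$.
\end{lem}

\begin{proof}
	By Assumption \ref{asp:2} and \eqref{eq:extinction},
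\[
	U_{t_0+1}z\le Q_1U_{t_0}z\le C_1\,\eta(U_{t_0}\infty)
	=-C_1\log\mathbf P_\nu(X_{t_0}=\mathbf 0)=:M<\infty .
\]
	Integrating \eqref{eq:U} against $\eta$ and using \eqref{eq:G}, we get $z-\eta(U_tz)\le c_0tz^2$.
	The left side is positive for $t=t_0+1$ and $z>M$, so $c_0>0$.
\end{proof}

\subsection{One long step and its iteration}

Let $D:=\int_0^\infty\rho^{\lfloor t/3\rfloor}dt<\infty$.
The point of the following estimate is that its right side does not depend on $T$.

\begin{lem}\label{lem:step}
	For every $T>0$,
\[
	\limsup_{z\downarrow0}\Big\|\frac1{U_Tz}-\frac1z-c_0T\Big\|\le KD .
\]
\end{lem}

\begin{proof}
	By \eqref{eq:crude}, $1-KTz\le U_sz/z\le1$ for $s\le T$.
	So, by \eqref{eq:G}, the functions $H_{z,s}:=z^{-2}G(\cdot,U_sz)$ take values in $[0,K]$ and converge pointwise to $a$ as $z\downarrow0$.
	For small $z$, equation \eqref{eq:U} gives
\[
	\frac1{U_Tz}-\frac1z
	=\frac z{U_Tz}\cdot\frac{z-U_Tz}{z^2}
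	=\frac z{U_Tz}\int_0^TQ_{T-s}H_{z,s}\,ds .
\]
	The factor $z/U_Tz$ tends to $1$ uniformly on $E$, and the integral is bounded by $KT$.
	By \eqref{eq:mixing}, the integral is everywhere within $KD$ of the number $\int_0^T\eta(H_{z,s})\,ds$.
	This number tends to $T\eta(a)=c_0T$ by bounded convergence.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:basic}]
	Fix $\varepsilon\in(0,c_0)$ and $T>KD/\varepsilon$, and write $c_\pm:=c_0\pm\varepsilon$.

	\emph{Step 1. Small $z$.}
	By Lemma \ref{lem:step}, there is $\delta>0$ such that
\begin{equation}\label{eq:sandwich}
	\frac1{z^{-1}+c_+nT}\le U_{nT}z\le\frac1{z^{-1}+c_-nT},
	\quad z\in(0,\delta],
\end{equation}
	holds for $n=1$.
	Suppose that it holds for some $n$.
	Its two outer terms are constants in $(0,\delta]$.
	Applying the order preserving map $U_T$ to all three terms, and using the case $n=1$ for these two constants, we obtain \eqref{eq:sandwich} for $n+1$.
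	Thus \eqref{eq:sandwich} holds for all $n\ge1$, and trivially for $n=0$.

	Since $U_{t+s}z=U_tU_sz\le U_tz$, the function $U_tz$ lies between $U_{(n+1)T}z$ and $U_{nT}z$ for $n=\lfloor t/T\rfloor$.
	Hence it is strictly positive, and
\begin{equation}\label{eq:small}
	c_-(t-T)\le\frac1{U_tz}-\frac1z\le c_+(t+T),
	\quad t\ge0,\ z\in(0,\delta].
\end{equation}

	\emph{Step 2. Large $z$.}
	We may assume that $M\ge\delta$ in Lemma \ref{lem:entrance}.
	By that lemma and \eqref{eq:order},
\[
	U_{s+t_0+1}z\le U_sM\le(M/\delta)\,U_s\delta,\quad z\in(0,\infty).
\]
	By \eqref{eq:small}, the right side tends to $0$ uniformly as $s\to\infty$.
	So there is $t_1$ such that $U_{t_1}z\le\delta$ for all finite $z$.
	Consequently
\[
	U_t\delta\le U_tz\le U_{t-t_1}\delta,\quad t\ge t_1,
\]
	for $z\in[\delta,\infty)$, and in the limit also for $z=\infty$.
	Together with \eqref{eq:small}, this yields
\[
	c_-(t-t_1-T)\le\frac1{U_tz}-\frac1z\le c_+(t+T)+\frac1\delta,
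	\quad t\ge t_1,\ z\in(0,\infty].
\]
	Divide by $t$, let $t\to\infty$, and then let $\varepsilon\downarrow0$.
\end{proof}

\section{The limit theorems}\label{sec:limits}

\subsection{Kolmogorov type result}

\begin{proof}[Proof of Theorem \ref{thm:K}]
	We have already seen that $c_0\in(0,\infty)$.
	Proposition \ref{prop:basic} with $z=\infty$ says that $t\,U_t\infty\to1/c_0$ uniformly on $E$.
	Hence, by \eqref{eq:extinction},
\[
	t\,\mathbf P_\mu(X_t\ne\mathbf 0)
	=t\big(1-e^{-\mu(\phi\,U_t\infty)}\big)
	\xrightarrow[t\to\infty]{}\frac{\mu(\phi)}{c_0}.\qedhere
\]
\end{proof}

\subsection{Yaglom type result}

An initial function of size $1/t$ is flattened by the linear semigroup before the nonlinear term has any effect.
This reduces general test functions to constants.

\begin{proof}[Proof of Theorem \ref{thm:Y}]
	Fix $\theta\ge0$, and put $g:=\theta f/\phi$ and $\gamma:=\eta(g)=\theta\langle\phi^*,f\rangle_m$.
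	We claim that
\begin{equation}\label{eq:scaling}
	t\,U_t(g/t)\xrightarrow[t\to\infty]{}\frac\gamma{1+c_0\gamma}
	\quad\text{uniformly on }E.
\end{equation}
	If $\gamma=0$, this follows from $0\le tU_t(g/t)\le Q_tg$ and \eqref{eq:mixing}.
	Suppose that $\gamma>0$, and let $s:=\sqrt t$.
	By \eqref{eq:crude} and \eqref{eq:mixing},
\[
	\|t\,U_s(g/t)-\gamma\|
	\le\frac{Ks\|g\|^2}t+\rho^{\lfloor s/3\rfloor}\|g\|=:\epsilon_t
	\xrightarrow[t\to\infty]{}0 .
\]
	For large $t$, the constants $z_t^\pm:=(\gamma\pm\epsilon_t)/t$ are therefore positive, and by \eqref{eq:order},
\[
	U_{t-s}z_t^-\le U_t(g/t)\le U_{t-s}z_t^+ .
\]
	Proposition \ref{prop:basic} shows that, uniformly on $E$,
\[
	\frac1{t\,U_{t-s}z_t^\pm}
	=\frac1{\gamma\pm\epsilon_t}+\frac{t-s}t\big(c_0+o(1)\big)
	\xrightarrow[t\to\infty]{}\frac1\gamma+c_0 ,
\]
	which proves \eqref{eq:scaling}.

	The variable $1-e^{-\theta X_t(f)/t}$ vanishes on $\{X_t=\mathbf 0\}$.
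	So \eqref{eq:Laplace}, \eqref{eq:scaling} and Theorem \ref{thm:K} give
\[
	\mathbf P_\mu\big[e^{-\theta X_t(f)/t}\,\big|\,X_t\ne\mathbf 0\big]
	=1-\frac{t\big(1-e^{-\mu(\phi\,U_t(g/t))}\big)}{t\,\mathbf P_\mu(X_t\ne\mathbf 0)}
	\xrightarrow[t\to\infty]{}\frac1{1+c_0\theta\langle\phi^*,f\rangle_m}.
\]
	The limit is the Laplace transform of $c_0\langle\phi^*,f\rangle_m\mathbf e$, and the continuity theorem completes the proof.
\end{proof}

\begin{rem}
	Theorem \ref{thm:Y} extends to every Borel function $f$ with $\nu(|f|)<\infty$, which includes the class $\nu(f^2)<\infty$ treated in \cite{RSZ}.
	Indeed, if $f/\phi$ is bounded, the theorem applied to $\theta_1f^++\theta_2f^-$ with $\theta_1,\theta_2\ge0$ gives joint convergence for $(f^+,f^-)$, and hence convergence for $f$.
	In general, let $f_n:=f\mathbf 1_{\{|f|\le n\phi\}}$.
	For $t\ge1$ and $h\ge0$ we have $S_th=S_{t-1}S_1h\le C_1\nu(h)\phi$.
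	Thus Theorem \ref{thm:K} gives
\[
	\limsup_{t\to\infty}\mathbf P_\mu\big[t^{-1}X_t(|f-f_n|)\,\big|\,X_t\ne\mathbf 0\big]
	\le C_1c_0\,\nu(|f-f_n|)\xrightarrow[n\to\infty]{}0 .
\]
	As $\nu(f_n)\to\nu(f)$, the convergence in law passes from $f_n$ to $f$.
\end{rem}

\end{document}
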